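\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{An elementary proof of the linearizability criterion for planar
$d$-webs, $d\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Akivis, Goldberg and Lychagin which
characterizes linearizable planar $d$-webs, $d\geq 4$, by two invariants of
order four and $d-4$ invariants of order two. Necessity follows from the
linear relation among four vectors of $\mathbb{R}^{3}$. For sufficiency we
write down the linearizing map and verify it with the mean value theorem. The
proof uses no connections, no compatibility analysis and no existence theorem
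for differential equations. It also shows that a linearizable web given by
web functions can be linearized by quadratures.
\end{abstract}

\section{Introduction}

Consider a $d$-web $W_{d}$ on a surface, that is, $d$ pairwise transverse
smooth foliations by curves. It is called \emph{linearizable} if, near each
point, some local diffeomorphism into the projective plane sends all its
leaves into straight lines.

Blaschke (\cite{B}, \S 42) asked for a linearizability criterion and
predicted that for $d=4$ it would consist of two equations of order four.
Akivis, Goldberg and Lychagin \cite{AGL} found two such invariants
$I_{1},I_{2}$, together with second order invariants $I_{5},\dots ,I_{d}$,
and proved that $W_{d}$ is linearizable exactly when all of them vanish. They
deform the Chern connection of a $3$-subweb and require the deformed
connection to be flat. A long computation gives the compatibility conditions
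of the resulting nonlinear system. The system is then solved by the Frobenius
theorem, and a second integration gives flat coordinates.

The shortest route known to us goes through the projective connection of a
$4$-web, or equivalently through the second order equation satisfied by its
leaves; see Blaschke and Bol \cite{BB}, H\'{e}naut \cite{H}, Pirio \cite{P},
Goldberg and Lychagin \cite{GL1,GL2}, and the book \cite{PP}. It reduces the
problem to the flatness criterion of Lie, Liouville and Cartan
\cite{Lie,Lio,C}. That criterion contains the difficulty: its usual proofs
again compute the compatibility conditions of an overdetermined system and
apply the Frobenius theorem.

In this paper we prove the theorem of \cite{AGL} (Theorems \ref{th4} and
\ref{thd} below) without such a step. A map that straightens two foliations
is just a pair of one-parameter families of lines, so the unknowns are
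functions of one variable. Cramer's rule tells us which other curves the map
straightens, and it also gives the two necessary conditions. Conversely, we
read off the two families from the web along two of its leaves, and the same
two conditions force the resulting map to work near these leaves as well.
This argument is the content of Section 2. Sections 3 and 4 identify its
conditions with the invariants of \cite{AGL}. We work with smooth webs and
make no genericity assumption. All computations are included, and no proof
depends on the cited works.

As a by-product, the linearizing map is given by quadratures. In \cite{AGL}
this is noted under a symmetry assumption.

Note that several ingredients are classical. Describing a linear web by
determinants of families of lines is the basic device of nomography.
Equations (\ref{G}) below are Liouville's conditions in coordinates adapted
to two foliations. Up to notation they go back to Gronwall \cite{G}, and they
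also appear in \cite{GL1}; see \cite{A} for the history and for a moving
frame version. They are a form of the Toda system of type $A_{2}$, whose
solution by determinants and iterated integrals is known from the work of
Darboux \cite{D} and of Leznov and Saveliev \cite{LS}. The uniqueness
estimate we use is the usual one for a characteristic initial value problem.
Our contribution is to use the explicit solution and this estimate in place
of the integrability argument.

\section{Basic Constructions}

All considerations are local. We choose coordinates $x,y$, centered at a given
point, in which the first two foliations are $x=\mathrm{const}$ and
$y=\mathrm{const}$, and we shrink the neighborhood of the origin when needed.
The other foliations have the form $dy=p_{\alpha }\,dx$,
$\alpha =3,\dots ,d$. By transversality the slopes $p_{\alpha }$ are nonzero
and pairwise distinct at every point. We say that a map \emph{straightens} a
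foliation if it sends each leaf into a line.

\subsection{Two Families of Lines}

We represent points and lines of the projective plane by nonzero vectors of
$\mathbb{R}^{3}$, and write $[\cdot ,\cdot ,\cdot ]$ for the determinant. For
two smooth vector functions $\ell (x)$ and $m(y)$ put
\begin{equation*}
P=[\ell ,\ell ^{\prime },m],\qquad Q=[m,m^{\prime },\ell ],\qquad
r=\ell \times m.
\end{equation*}
We call the pair $(\ell ,m)$ \emph{admissible} if $PQ\neq 0$. The \emph{map of
the pair} sends $(x,y)$ to the point $r(x,y)$, where the lines $\ell (x)$ and
$m(y)$ meet.

We need two identities of vector algebra. The formula
$(a\times b)\times (a\times c)=[a,b,c]\,a$ gives
\begin{equation}
r\times r_{x}=Pm,\qquad r\times r_{y}=Q\ell ,  \label{cross}
\end{equation}
and Cramer's rule for the four vectors $\ell ,\ell ^{\prime },m,m^{\prime }$
reads
\begin{equation}
Q\,\ell ^{\prime }+P\,m^{\prime }=Q_{x}\,\ell +P_{y}\,m.  \label{cramer}
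\end{equation}

\begin{proposition}
\label{pairs}The local diffeomorphisms that straighten both coordinate
foliations are exactly the maps of admissible pairs.
\end{proposition}

\begin{proof}
By (\ref{cross}), $[r,r_{x},r_{y}]=-PQ$. So the map of a pair is a local
diffeomorphism exactly when the pair is admissible. It sends the coordinate
leaves into the lines $\ell (x)$ and $m(y)$.

Conversely, let $R(x,y)\in \mathbb{R}^{3}$ represent a local diffeomorphism
that straightens both foliations. The images of the coordinate leaves lie on
the lines $\ell (x)=(R\times R_{y})(x,0)$ and $m(y)=(R\times R_{x})(0,y)$.
These lines are distinct and pass through the point $R(x,y)$, so $R$ is
proportional to $\ell \times m$.
\end{proof}

\subsection{The Equation of Straight Lines}

Define the \emph{coefficients} of an admissible pair by
\begin{equation}
u=\Bigl(\log \frac{|P|}{Q^{2}}\Bigr)_{x},\qquad
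v=\Bigl(\log \frac{|Q|}{P^{2}}\Bigr)_{y}.  \label{uv}
\end{equation}

\begin{proposition}
\label{lines}The map of an admissible pair straightens a foliation
$dy=p\,dx$, $p\neq 0$, if and only if
\begin{equation}
\frac{p_{x}+p\,p_{y}}{p}=u-vp.  \label{slope}
\end{equation}
\end{proposition}

\begin{proof}
Let a dot denote the derivative $\partial _{x}+p\,\partial _{y}$ along a
leaf. By (\ref{cross}), the tangent line to the image of the leaf is
\begin{equation*}
n=r\times \dot{r}=Pm+pQ\ell .
\end{equation*}
The image is straight if and only if this line is constant, that is,
$\dot{n}$ is proportional to $n$. The derivatives of $\ell $ and $m$ enter
$\dot{n}$ through the term $p\,(Q\ell ^{\prime }+Pm^{\prime })$, so
(\ref{cramer}) gives
\begin{equation*}
\dot{n}=(P_{x}+2pP_{y})\,m+(\dot{p}\,Q+2pQ_{x}+p^{2}Q_{y})\,\ell .
\end{equation*}
Since $\ell $ and $m$ are independent, proportionality means that
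\begin{equation*}
\frac{P_{x}+2pP_{y}}{P}=\frac{\dot{p}}{p}+\frac{2Q_{x}+pQ_{y}}{Q},
\end{equation*}
and this is (\ref{slope}).
\end{proof}

\subsection{Gronwall's Equations}

It remains to decide which functions occur as coefficients. For any two
functions $u,v$ put
\begin{equation}
A=-\tfrac{1}{3}(u_{y}+2v_{x}),\qquad B=-\tfrac{1}{3}(2u_{y}+v_{x}).
\label{AB}
\end{equation}

\begin{proposition}
\label{key}Smooth functions $u,v$ are the coefficients of an admissible pair
if and only if
\begin{equation}
A_{y}=vA,\qquad B_{x}=uB.  \label{G}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Necessity.} By (\ref{uv}) and (\ref{AB}), $A=(\log |P|)_{xy}$ and
$B=(\log |Q|)_{xy}$. We have $P_{x}=[\ell ,\ell ^{\prime \prime },m]$ and
$P_{xy}=[\ell ,\ell ^{\prime \prime },m^{\prime }]$. Applying
$[\ell ,\ell ^{\prime \prime },\,\cdot \,]$ to (\ref{cramer}), we therefore
get $PP_{xy}-P_{x}P_{y}=[\ell ,\ell ^{\prime },\ell ^{\prime \prime }]\,Q$, or
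\begin{equation*}
A=[\ell ,\ell ^{\prime },\ell ^{\prime \prime }]\,\frac{Q}{P^{2}}.
\end{equation*}
The first factor does not depend on $y$, so $A_{y}=vA$. Exchanging the roles
of $\ell (x)$ and $m(y)$ gives $B_{x}=uB$.

\emph{Sufficiency.} Define functions $\xi (x),\sigma (x),\eta (y),\tau (y)$,
all vanishing at $0$, by
\begin{equation}
\begin{aligned}
\xi ^{\prime }&=\exp \int_{0}^{x}u(t,0)\,dt, &\qquad
\sigma ^{\prime }&=\xi ^{\prime }\int_{0}^{x}A(t,0)\,dt, \\
\eta ^{\prime }&=\exp \int_{0}^{y}v(0,t)\,dt, &
\tau ^{\prime }&=\eta ^{\prime }\int_{0}^{y}B(0,t)\,dt,
\end{aligned}
\label{quad}
\end{equation}
and take $\ell =(1,\xi ,\sigma )$, $m=(\tau ,-\eta ,1)$. Then
\begin{equation*}
P=\xi ^{\prime }+\eta \sigma ^{\prime }+\tau (\xi \sigma ^{\prime }-\sigma
\xi ^{\prime }),\qquad
Q=\eta ^{\prime }+\xi \tau ^{\prime }+\sigma (\eta \tau ^{\prime }-\tau
\eta ^{\prime }).
\end{equation*}
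Both equal $1$ at the origin, so the pair is admissible. Let
$\tilde{u},\tilde{v}$ be its coefficients and $\tilde{A},\tilde{B}$ the
corresponding functions (\ref{AB}). On the axis $y=0$ we have
$P=\xi ^{\prime }$, $P_{y}=\sigma ^{\prime }$ and $Q=1$. Hence, on this axis,
\begin{equation*}
\tilde{u}=\xi ^{\prime \prime }/\xi ^{\prime }=u,\qquad
\tilde{A}=(P_{y}/P)_{x}=(\sigma ^{\prime }/\xi ^{\prime })^{\prime }=A.
\end{equation*}
In the same way, $\tilde{v}=v$ and $\tilde{B}=B$ on the axis $x=0$.

Equations (\ref{AB}) and (\ref{G}) can be written as
\begin{equation}
u_{y}=A-2B,\quad A_{y}=vA,\qquad v_{x}=B-2A,\quad B_{x}=uB.  \label{system}
\end{equation}
They hold for $(u,A,v,B)$ by hypothesis and for
$(\tilde{u},\tilde{A},\tilde{v},\tilde{B})$ by the first part of the proof.
Let $M$ be the maximum of $|u-\tilde{u}|$, $|A-\tilde{A}|$, $|v-\tilde{v}|$,
$|B-\tilde{B}|$ on the square $|x|,|y|\leq \varepsilon $. The first two
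differences vanish for $y=0$. The right-hand sides of (\ref{system}) are
polynomials, so the $y$-derivatives of these differences are bounded by $CM$,
with $C$ independent of small $\varepsilon $. The same holds for the last two
differences with $x$ in place of $y$. The mean value theorem gives
$M\leq C\varepsilon M$, so $M=0$ once $C\varepsilon <1$. Thus $u,v$ are the
coefficients of $(\ell ,m)$.
\end{proof}

Propositions \ref{pairs}, \ref{lines} and \ref{key} together give the
criterion in the following form.

\begin{theorem}
\label{criterion}The web $W_{d}$ is linearizable if and only if there are
functions $u,v$ that satisfy $(\ref{G})$ and for which $(\ref{slope})$ holds
with $p=p_{3},\dots ,p_{d}$.
\end{theorem}

Equations (\ref{slope}) are linear algebraic equations for $u$ and $v$. Two of
them determine these functions, the other $d-4$ become conditions of order two
on the web functions, and (\ref{G}) becomes two conditions of order four. We
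now check that these are the conditions of \cite{AGL}.

\section{Linearizability of 4-Webs}

Let the third and fourth foliations be the level curves of \emph{web
functions} $f$ and $g$. Put $w=\log |f_{x}/f_{y}|$ and, in the notation of
\cite{AGL},
\begin{equation*}
\partial _{1}=-\frac{1}{f_{x}}\partial _{x},\quad
\partial _{2}=-\frac{1}{f_{y}}\partial _{y},\quad
H=\frac{f_{xy}}{f_{x}f_{y}},\quad
K=-\frac{w_{xy}}{f_{x}f_{y}},\quad
a=\frac{f_{y}g_{x}}{f_{x}g_{y}}.
\end{equation*}
Here $K$ is the curvature of the first three foliations, and the \emph{basic
invariant} $a\neq 0,1$ is the cross-ratio of the four tangents. The slopes are
$p_{3}=-f_{x}/f_{y}$ and $p_{4}=ap_{3}$. Differentiating the definitions, we
get
\begin{equation}
\partial _{1}\partial _{2}-\partial _{2}\partial _{1}=H(\partial
_{2}-\partial _{1}),\qquad K=\partial _{1}H-\partial _{2}H.  \label{str}
\end{equation}

\subsection{The Function $\mu $}

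\begin{proposition}
\label{mu}Equation $(\ref{slope})$ holds for $p=p_{3}$ if and only if
\begin{equation}
u=w_{x}-\mu f_{x},\qquad v=-w_{y}+\mu f_{y}  \label{uvmu}
\end{equation}
for some function $\mu $. It then holds for $p=ap_{3}$ if and only if
\begin{equation}
\mu =\frac{\partial _{1}a-a\,\partial _{2}a}{a-a^{2}}.  \label{mua}
\end{equation}
\end{proposition}

\begin{proof}
Since $\log |p_{3}|=w$, equation (\ref{slope}) for $p_{3}$ says that
$u-w_{x}=p_{3}(v+w_{y})$, which is (\ref{uvmu}). For $p=ap_{3}$ the left and
right sides of (\ref{slope}) are then
\begin{equation*}
w_{x}+pw_{y}-f_{x}\,\frac{\partial _{1}a-a\,\partial _{2}a}{a}\qquad
\text{and}\qquad w_{x}+pw_{y}-f_{x}(1-a)\mu .
\end{equation*}
They agree exactly when (\ref{mua}) holds.
\end{proof}

\subsection{Differential Invariants of 4-Webs}

The two invariants of \cite{AGL} are the values at the function (\ref{mua})
of the expressions
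\begin{align*}
I_{1}={}& -\partial _{1}^{2}\mu +2\partial _{1}\partial _{2}\mu +(\mu
+H)\partial _{1}\mu -2(2H+\mu )\partial _{2}\mu \\
& +H\mu ^{2}+(2H^{2}-\partial _{2}H)\mu -\partial _{1}K+2HK, \\
I_{2}={}& -\partial _{2}^{2}\mu +2\partial _{1}\partial _{2}\mu +2(\mu
-H)\partial _{1}\mu -(H+\mu )\partial _{2}\mu \\
& -H\mu ^{2}+(2H^{2}-\partial _{1}H)\mu -\partial _{2}K+2HK.
\end{align*}

\begin{lemma}
\label{ident}If $u,v$ are given by $(\ref{uvmu})$, then
\begin{equation}
3(B_{x}-uB)=f_{x}^{2}f_{y}\,I_{1},\qquad
3(A_{y}-vA)=-f_{x}f_{y}^{2}\,I_{2}.  \label{match}
\end{equation}
\end{lemma}

\begin{proof}
Inserting (\ref{uvmu}) in (\ref{AB}) gives $3B=-f_{x}f_{y}J_{1}$ and
$3A=f_{x}f_{y}J_{2}$, where
\begin{equation*}
J_{1}=2\partial _{2}\mu -\partial _{1}\mu -H\mu -K,\qquad
J_{2}=2\partial _{1}\mu -\partial _{2}\mu -H\mu -K.
\end{equation*}
Moreover,
\begin{equation*}
(\log |f_{x}f_{y}|)_{x}-u=f_{x}(2H+\mu ),\qquad
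(\log |f_{x}f_{y}|)_{y}-v=f_{y}(2H-\mu ).
\end{equation*}
Hence (\ref{match}) amounts to the factorizations
\begin{equation*}
I_{1}=(\partial _{1}-2H-\mu )J_{1},\qquad
I_{2}=(\partial _{2}-2H+\mu )J_{2}.
\end{equation*}
Expanding the first product gives $I_{1}$ term by term, with the coefficient
of $\mu $ in the form $2H^{2}-\partial _{1}H+K$. By (\ref{str}) this equals
$2H^{2}-\partial _{2}H$. In the second product we use (\ref{str}) to replace
$\partial _{2}\partial _{1}\mu $ by
$\partial _{1}\partial _{2}\mu +H(\partial _{1}\mu -\partial _{2}\mu )$. The
result is $I_{2}$, with the coefficient of $\mu $ in the form
$2H^{2}-\partial _{2}H-K=2H^{2}-\partial _{1}H$.
\end{proof}

By Proposition \ref{mu}, the only candidates for $u,v$ in Theorem
\ref{criterion} are given by (\ref{uvmu}) and (\ref{mua}). By Lemma
\ref{ident}, they satisfy (\ref{G}) exactly when $I_{1}=I_{2}=0$. This proves
the theorem for $d=4$.

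\begin{theorem}[\cite{AGL}]
\label{th4}A $4$-web is linearizable if and only if $I_{1}=I_{2}=0$, where
$\mu $ is given by $(\ref{mua})$.
\end{theorem}

The function $\mu $ has order two in $f$ and $g$, so $I_{1}$ and $I_{2}$ have
order four. Their relative invariance is also easy to see. The fields
$\partial _{i}$ are tangent to the first two foliations and normalized by
$\partial _{i}f=-1$. With (\ref{str}), this shows that $H,K,\mu ,I_{1},I_{2}$
depend only on the web and on $f$. Replacing $f$ by $F(f)$ divides $\mu $ by
$s=F^{\prime }(f)$ and leaves $u,v$ unchanged. By (\ref{match}), it divides
$I_{1}$ and $I_{2}$ by $s^{3}$.

\section{Linearizability of $\boldsymbol{d}$-Webs}

Let $W_{d}$ have web functions $f,g_{4}=g,g_{5},\dots ,g_{d}$. For
$\alpha \geq 4$ put
\begin{equation*}
a_{\alpha }=\frac{p_{\alpha }}{p_{3}}=\frac{\partial _{1}g_{\alpha }}
{\partial _{2}g_{\alpha }},\qquad
\mu _{\alpha }=\frac{\partial _{1}a_{\alpha }-a_{\alpha }\partial
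_{2}a_{\alpha }}{a_{\alpha }-a_{\alpha }^{2}}.
\end{equation*}
The remaining invariants of \cite{AGL} are $I_{\alpha }=\mu _{\alpha }-\mu
_{4}$, $\alpha =5,\dots ,d$. They have order two and, like $\mu $, are divided
by $s$ when $f$ is replaced by $F(f)$.

Apply Proposition \ref{mu} to each $a_{\alpha }$. It shows that equations
(\ref{slope}) for $p_{3},\dots ,p_{d}$ have a common solution $u,v$ exactly
when $\mu _{4}=\dots =\mu _{d}$, and that this solution is (\ref{uvmu}) with
$\mu =\mu _{4}$. Theorem \ref{criterion} and Lemma \ref{ident} now give the
general result.

\begin{theorem}[\cite{AGL}]
\label{thd}A $d$-web, $d\geq 4$, is linearizable if and only if its $d-2$
relative invariants $I_{1},I_{2},I_{5},\dots ,I_{d}$ vanish.
\end{theorem}

\subsection{Linearization by Quadratures}

The proof yields the following procedure.

\begin{itemize}
\item[Step 1] Solve the two linear equations (\ref{slope}) with
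$p=p_{3},p_{4}$ for $u$ and $v$. Test (\ref{slope}) for the other slopes, and
test (\ref{G}). If a test fails, the web is not linearizable.

\item[Step 2] Compute $\xi ,\sigma ,\eta ,\tau $ from (\ref{quad}).

\item[Step 3] Write $\ell \times m$ as a multiple of $(-X,1,Y)$. This gives
coordinates
\begin{equation}
X=\frac{\xi (x)+\sigma (x)\eta (y)}{1-\sigma (x)\tau (y)},\qquad
Y=\frac{\eta (y)+\tau (y)\xi (x)}{1-\sigma (x)\tau (y)}  \label{map}
\end{equation}
in which every leaf of $W_{d}$ is straight.
\end{itemize}

\begin{remark}
Where $AB\neq 0$, eliminating $u$ and $v$ from $(\ref{system})$ gives
\begin{equation*}
(\log |A|)_{xy}=B-2A,\qquad (\log |B|)_{xy}=A-2B.
\end{equation*}
This is the Toda system mentioned in the Introduction. The form
$(\ref{system})$ allows $A$ and $B$ to have zeros, so the proof needs no case
distinctions.
\end{remark}

\section{Examples}

\begin{enumerate}
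\item Let $f=y/x$ and $g=(x-xy)/(y-xy)$, near a point where $x,y\neq 0,1$ and
$x\neq y$. This is a $4$-subweb of Bol's web, tested by computer in
\cite{AGL}. The slopes are
\begin{equation*}
p_{3}=\frac{y}{x},\qquad p_{4}=\frac{y(1-y)}{x(1-x)},
\end{equation*}
and (\ref{slope}) gives $u=-2/x$, $v=-2/y$. Thus $A=B=0$ and the web is
linearizable. Integrating from the chosen point, we find $\sigma =\tau =0$,
while $\xi $ and $\eta $ are affine functions of $1/x$ and $1/y$. So
(\ref{map}) recovers the quadratic transformation of \cite{B}, \S 46.

\item Bol's $5$-web is obtained by adding the pencil of lines with slope
$p_{5}=(1-y)/(1-x)$. For this slope the left side of (\ref{slope}) is zero,
while the right side is $2(x-y)/\bigl(xy(1-x)\bigr)$. Hence Bol's web is not
linearizable.

\item Let $f=x-y$ and $g=(1+x)(1+y)$, near the origin. Then
\begin{equation*}
u=v=-\frac{2}{2+x+y},\qquad A=B=-\frac{2}{(2+x+y)^{2}},
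\end{equation*}
and (\ref{G}) holds. Formulas (\ref{quad}) give $\xi =2x/(2+x)$,
$\eta =2y/(2+y)$, $\sigma =-\xi ^{2}/4$ and $\tau =-\eta ^{2}/4$. The map
(\ref{map}) becomes
\begin{equation*}
X=\frac{g-1+f}{g+1},\qquad Y=\frac{g-1-f}{g+1}.
\end{equation*}
It is a projective transformation of $(f,g)$, so the level curves of $f$ and
$g$ are indeed straight.
\end{enumerate}

\end{document}
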